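\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\mathbb S}
\newcommand{\CC}{\mathscr C}
\newcommand{\gtm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fin}{{\tiny$\blacksquare$}}

\begin{document}

\title{Smooth homotopies in real algebraic geometry}
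\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each homotopy class of maps between manifolds contains a smooth map, and this map is unique up to smooth homotopy. Fernando and Ghiloni extended the existence statement to large classes of singular targets and asked about uniqueness. We show that uniqueness fails for real algebraic targets, even if the source is a sphere and the target is a contractible $\CC^k$ manifold. For all $p\geq2$ and $k\geq1$ we prove: \emph{there is a real algebraic hypersurface $Y$, which is the graph of a $\CC^k$ function on a Euclidean space, such that every closed $p$-manifold admits continuum many $\CC^\infty$ maps to $Y$ that are $\CC^r$ null-homotopic for each finite $r$, no two of which are $\CC^\infty$ homotopic}. For $p=2$ the hypersurface lies in $\R^{17}$ and works for all spheres of dimension $\geq2$ at once. It follows that: (1) the relative version of Whitney's approximation theorem is false for real algebraic sets and (2) the smooth singular homology of a contractible real algebraic set can have uncountable rank. The obstruction comes from Sard's theorem and the rigidity of the isogenies of an elliptic curve.
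\end{abstract}

\maketitle

\section{Introduction, main theorem and corollaries}\label{s1}

Whitney's approximation theorem \cite{wh} allows one to do homotopy theory on manifolds with smooth maps alone. It is used twice for this purpose. Its absolute version puts a smooth map in each homotopy class. Its relative version smooths homotopies and fillings without moving their boundary values. Thanks to the second step, an invariant of smooth maps under smooth homotopies is a topological invariant.

Both steps rely on tubular neighborhoods, which singular sets do not have. Fernando and Ghiloni \cite{fg} showed that the first step survives nonetheless. They call a triangulable set $Y\subset\R^n$ a \emph{$\CC^r$-approximation target space} if continuous maps from locally compact subsets of Euclidean spaces to $Y$ can be approximated by $\CC^r$ maps to $Y$ in the strong $\CC^0$ topology. They say that $Y$ is \emph{weakly $\CC^r$ triangulable} if it has a triangulation that is a $\CC^r$ map on each closed simplex.

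\begin{thm}[{\cite[Thms.1.6 \& 1.15]{fg}}]\label{thm:fg}
Weakly $\CC^r$ triangulable sets are $\CC^r$-approximation target spaces. Proper continuous maps into a global analytic set, and in particular into a real algebraic set, can be approximated by proper $\CC^\infty$ maps into the same set.
\end{thm}

The absolute problem has advanced considerably since then. Paw\l ucki \cite{p1,p2} constructed $\CC^r$ triangulations of definable sets for every finite $r$, extending the case $r=1$ of Ohmoto and Shiota \cite{os}, and deduced the corresponding approximation theorem. Carbone \cite{ca} obtained approximations that preserve the image. Fernando, Ghiloni and Paw\l ucki \cite{fgp} constructed $\CC^\infty$ triangulations of subanalytic sets in low dimensions. Carbone and Fernando \cite{cf} treated Nash approximations and Nash homotopies with values in Nash manifolds with corners.

This article concerns the second step. We prove that it fails in class $\CC^\infty$, for a target that satisfies both hypotheses of Theorem \ref{thm:fg}.

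\subsection{Homotopy classes of smooth maps}
Let $\N^*$ be the set of positive integers and let $r\in\N^*\cup\{\infty\}$. Let $X\subset\R^m$ be locally compact and let $Y\subset\R^n$. As in \cite{fg}, a map $X\to Y$ is \emph{$\CC^r$} if it is the restriction of a $\CC^r$ map from an open neighborhood of $X$ to $\R^n$. Two such maps are \emph{$\CC^r$ homotopic} if they are joined by a $\CC^r$ map $X\times[0,1]\to Y$. A change of the time variable makes a homotopy stationary near its ends, so this is an equivalence relation. By a \emph{closed manifold} we mean a non-empty compact $\CC^\infty$ submanifold without boundary of a Euclidean space.

\begin{question}[{\cite[\S1.1]{fg}}]\label{q}
Let $Y$ be a $\CC^r$-approximation target space. Are homotopic $\CC^r$ maps $X\to Y$ always $\CC^r$ homotopic?
\end{question}

The answer is affirmative for manifolds with boundary (see \cite[\S1.1]{fg}) and for compact polyhedra (Proposition \ref{prop:pl}). If $X$ is singular, its own singularities can produce elementary counterexamples (Example \ref{ex:triod}). The essential case is the one in which $X$ is a manifold, because it governs the smooth homotopy type of $Y$. There a counterexample cannot be local: each germ of a smooth map is smoothly contractible, by shrinking its source. Our main result is the following.

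\begin{thm}\label{thm:main}
Let $p\geq2$ and $k\geq1$ be integers and put $n:=3p+10$. There exist a real algebraic hypersurface $Y\subset\R^{n+1}$ and $\CC^\infty$ maps $f_S:\sph^p\to Y$, indexed by the subsets $S$ of $\N^*$, such that:
\begin{itemize}
\item[(i)] $Y$ is the graph of a semialgebraic $\CC^k$ function $\R^n\to\R$, and there is a polynomial map $\R^n\to\R^{n+1}$ that is a homeomorphism onto $Y$.
\item[(ii)] Each $f_S$ is $\CC^r$ homotopic to a constant map for every finite $r$, and $f_\varnothing$ is $\CC^\infty$ homotopic to a constant map.
\item[(iii)] Let $M$ be a closed manifold and let $h:M\to\sph^p$ be a $\CC^\infty$ map that is not null-homotopic. If the symmetric difference of $S$ and $S'$ is infinite, then $f_S\circ h$ and $f_{S'}\circ h$ are not $\CC^\infty$ homotopic.
\end{itemize}
\end{thm}

By (i), the set $Y$ is a $\CC^k$ submanifold that is $\CC^k$ diffeomorphic to $\R^n$. It is also weakly $\CC^\infty$ triangulable, hence a $\CC^\infty$-approximation target space. By (ii), no finite order of differentiability detects the classes in (iii).

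Every closed $p$-manifold has a map to $\sph^p$ that is not null-homotopic. In addition, $\pi_m(\sph^2)\neq0$ for all $m\geq2$, see \cite{imw}. We deduce:

\begin{cor}
Every closed $p$-manifold has continuum many $\CC^\infty$ homotopy classes of maps to the contractible real algebraic set $Y$. If $p=2$, so that $Y\subset\R^{17}$, the same holds for every sphere of dimension $\geq2$.
\end{cor}

In particular, the smooth homotopy groups \cite{cw} of a real algebraic set can be uncountable. Discrepancies between smooth and ordinary homotopy groups are familiar for quotients such as irrational tori \cite{cw}, whereas the two theories agree for wide classes of manifolds of infinite dimension \cite{ki}.

\subsection{Smooth relative approximations}
If the target is a manifold with boundary, a continuous map that is $\CC^r$ near a closed set can be approximated by $\CC^r$ maps without altering it near that set \cite[Thm.1.4]{fg}. For singular targets, the relative results in \cite[\S1.5]{fg} require the closed set to have a discrete image, and the case of global analytic sets is left open in \cite[Rem.4.3]{fg}. It turns out that there may be no smooth extension at all, whether close to the given map or not.

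\begin{cor}\label{cor:rel}
Let $\mathbb D$ be the closed unit ball of $\R^{p+1}$. There is a $\CC^\infty$ map $f:\partial\mathbb D\to Y$ such that:
\begin{itemize}
\item[(i)] For each finite $r$ it extends to a $\CC^r$ map $\mathbb D\to Y$ that is $\CC^\infty$ near $\partial\mathbb D$.
\item[(ii)] It does not extend to a $\CC^\infty$ map $\mathbb D\to Y$.
\end{itemize}
\end{cor}

\subsection{Smooth singular homology}
Let $H^\infty_*(Y;\Z)$ be the homology of the complex generated by the $\CC^\infty$ singular simplices of $Y$. For a $\CC^\infty$ manifold it coincides with singular homology. This is a step in the usual proof of de Rham's theorem, and it does not extend to real algebraic sets.

\begin{cor}\label{cor:hom}
The group $H^\infty_p(Y;\Z)$ contains a free abelian group whose rank is the cardinality of the continuum, although $Y$ is homeomorphic to $\R^n$.
\end{cor}

\subsection{Sharpness}
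The phenomenon does not occur in PL geometry. The following argument is a variant of the covering technique of \cite[\S3.2]{fg}.

\begin{prop}\label{prop:pl}
If $Y\subset\R^n$ is a compact polyhedron, Question \ref{q} has an affirmative answer for all $X$ and all $r$.
\end{prop}
\begin{proof}
Fix a linear triangulation of $Y$ and let $\pi_\sigma$ be the orthogonal projection onto the affine hull of the simplex $\sigma$. We choose open sets $\Omega_\sigma\subset\R^n$ one at a time, in order of increasing dimension. Let $\Omega_\sigma$ be a neighborhood of the compact subset $\sigma\setminus\bigcup_{\tau\subsetneq\sigma}\Omega_\tau$ of the interior of $\sigma$. Take it so small that $\pi_\sigma(\Omega_\sigma)\subset\sigma$ and its closure misses both the simplices that do not contain $\sigma$ and the previously chosen $\Omega_\tau$ with $\tau\not\subset\sigma$.

Let $\{\theta_\sigma\}$ be a subordinate $\CC^\infty$ partition of unity on $\Omega:=\bigcup_\sigma\Omega_\sigma$ and put $\rho:=\sum_\sigma\theta_\sigma\pi_\sigma$. The simplices $\sigma$ such that $\Omega_\sigma$ contains a given point form a chain, so $\rho(\Omega)\subset Y$. Also $\rho(\sigma)\subset\sigma$ for each $\sigma$. Thus each $\CC^r$ map $f:X\to Y$ is joined to $\rho\circ f$ by a linear homotopy inside $Y$. If $f_0,f_1$ are homotopic in $Y$, they are $\CC^r$ homotopic in the open set $\Omega$, so $\rho\circ f_0$ and $\rho\circ f_1$ are $\CC^r$ homotopic in $Y$.
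\end{proof}

For singular sources the answer is negative for every $r$. The next example is a differentiable analogue of the non-contractible complex germs of Reiffen \cite{re}.

\begin{example}\label{ex:triod}
Let $X:=\{(x,y)\in\R^2:\ 0\leq x\leq\frac12,\ y\in\{0,x^3,x^2\}\}$. It is contractible and weakly $\CC^\infty$ triangulable. We claim: \emph{$\id_X$ is not $\CC^1$ homotopic to a constant map}.

Let $H_t$ be such a homotopy, extended to a neighborhood, and let $J_t$ be the Jacobian matrix of $H_t$ at the origin. For $m=2,3$ we have
\[
H_t(x,x^m)-H_t(x,0)=x^m\big(J_t(0,1)+o(1)\big),
\]
so $J_0$ is the identity and $J_1=0$. Suppose $\det J_t>0$. Then $H_t$ fixes the origin and permutes the three branches, so $J_t$ is upper triangular with positive diagonal entries $a,b$. By the displayed formula $H_t$ preserves the vertical order of the branches, hence each branch, and $b=a^2=a^3$. Thus $\det J_t$ takes no positive value other than $1$, which contradicts its continuity. \fin
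\end{example}

We do not settle Question \ref{q} for semialgebraic targets when $X$ is a manifold and $r$ is finite, nor when $X$ is a circle. Our obstruction needs Taylor expansions of unbounded order in at least two variables.

\subsection{Strategy and structure of the article}
The hypersurface $Y$ has a projection $z:Y\to\R^p$ with a zero section. Over a countable dense set of points $a$ of a cube there are special germs of sections, which we call \emph{pinned}. They cannot be deformed to the zero section through smooth germs of sections at $a$, yet they can be arbitrarily small. We glue infinitely many of them, at points that accumulate on a set of positive measure. A smooth homotopy $F$ can destroy a pinned germ only if $a$ is a critical value of $z\circ F$. By Sard's theorem it cannot destroy all of them.

The countably many pinned germs come from the endomorphisms of an elliptic curve. The idea of imposing a discrete choice by means of a twisted elliptic curve over a function field is due to Denef \cite{de}, who used it for Hilbert's tenth problem over $\R(T)$. See also \cite{dl} for undecidability in rings of power series. Denef's equation is invariant under scaling, so its solutions can be contracted to zero. We break this invariance by coupling two copies of it with different weights. The cube root in the equation of $Y$ plays the same role as in \cite[Ex.1.16]{fg}.

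Section \ref{s2} contains the facts we need about the elliptic curve. In Section \ref{s3} we define $Y$ and prove that pinned germs persist in smooth families. In Section \ref{s4} we construct the maps $f_S$ and prove Theorem \ref{thm:main} and Corollaries \ref{cor:rel} and \ref{cor:hom}.

\section{Preliminaries on the lemniscatic curve}\label{s2}

We call two binary forms \emph{coprime} if they have no common zero in $\C^2\setminus\{0\}$. An ideal of $\R[[u,v]]$ has \emph{finite colength} if it contains a power $\gtm^N$ of the maximal ideal. By Nakayama's lemma, containing $\gtm^N$ is an open condition on the $N$-jets of a system of generators.

\subsection{The duplication map}
Put $q(u,v):=v^4-u^4$ and
\[
\Phi=(\Phi_1,\Phi_2):=(2u^2v^2-q,\ 2u^2v^2+q),\qquad G:=4uv(u^4+v^4).
\]
The forms $\Phi_1,\Phi_2$ are coprime and even in $u$. As $\Phi_2^2-\Phi_1^2=8u^2v^2q$ and $\Phi_2^2+\Phi_1^2=2(u^4+v^4)^2$, we have
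\begin{equation}\label{eq:dup}
q\circ\Phi=q\,G^2.
\end{equation}
The rational function $L(T):=\Phi_1(T,1)/\Phi_2(T,1)$ expresses the classical duplication formula for the lemniscatic cosine. We write $\Phi^j$ and $L^j$ for the iterates.

\begin{lem}\label{lem:orbit}
There exist $T_0,\ldots,T_p\in[-1,1]$ such that the sequence $(L^j(T_0),\ldots,L^j(T_p))_{j}$ accumulates at every point of $[-1,1]^{p+1}$. In addition, $L^j(T_i)\neq0$ for all $i$ and all $j\geq0$.
\end{lem}
\begin{proof}
We have $L(0)=-1$, $L(\pm1)=1$ and $L'(T)=2G(T,1)/\Phi_2(T,1)^2$. Thus $L$ maps each of $[-1,0]$ and $[0,1]$ homeomorphically onto $[-1,1]$. By \eqref{eq:dup} it doubles the length element $|dT|/\sqrt{1-T^4}$, so it is conjugate to the tent map. Hence all sufficiently high iterates of $L$ map any given open subinterval onto $[-1,1]$. For each open box in the cube and each $j_0$, the points that visit the box at some time $j\geq j_0$ therefore form an open dense set. Baire's theorem gives the first assertion. The second follows because the orbit of $0$ is eventually constant.
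\end{proof}

We fix such numbers $T_0,\ldots,T_p$ for the rest of the article.

\subsection{Solutions in power series}
We begin with Fermat's descent, in the form used for polynomials in \cite[\S2]{rd}.

\begin{lem}\label{lem:descent}
Let $a,b\in\C[[r,s]]$ be non-units without common factors. Then four pairwise non-proportional linear combinations of $a$ and $b$ cannot all be squares.
\end{lem}
\begin{proof}
Take a counterexample with $\min\{\ord a,\ord b\}$ as small as possible. After a linear change we may assume that the squares are $a,b,a-b,a-\lambda b$ with $\lambda\neq0,1$. Write $a=a_1^2$ and $b=b_1^2$. The ring $\C[[r,s]]$ is factorial and its units are squares. Hence the coprime factors $a_1\pm b_1$ of $a-b$ are squares, and so are the coprime factors $a_1\pm\sqrt\lambda\,b_1$ of $a-\lambda b$. The pair $(a_1,b_1)$ is a smaller counterexample.
\end{proof}

A \emph{Latt\`es pair of degree $d\geq1$} is a pair $(A,B)$ of coprime real binary forms of degree $d$ such that $q(A,B)=qC^2$ for some real form $C$.

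\begin{lem}\label{lem:finite}
Up to a scalar factor, there are finitely many Latt\`es pairs of each degree.
\end{lem}
\begin{proof}
Let $E$ be the complex curve of genus one $\{y^2=q(u,v)\}$, a double cover of the projective line. Take a ramification point as origin, so that the covering involution is $-\id_E$. A Latt\`es pair of degree $d$ induces the morphism $(u,v,y)\mapsto(A,B,yC)$ from $E$ to itself, which determines the pair up to a scalar. This morphism has degree $d$ and commutes with $-\id_E$. Hence it is an isogeny of degree $d$ followed by a translation of order at most two. There are finitely many such maps, because the degree is a positive definite quadratic form on the lattice $\operatorname{End}(E)$.
\end{proof}

\begin{lem}\label{lem:leading}
Let $m\in\{1,2\}$. Give weight $m$ to $u$ and weight $1$ to $v$. Let $U,V,W\in\R[[u,v]]$ satisfy
\[
q(U,V)=q(u,v^m)\,W^2,
\]
and suppose that $(U,V)$ is a proper ideal of finite colength. Then:
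\begin{itemize}
\item[(i)] There is a Latt\`es pair $(A,B)$, of some degree $d$, such that $U-A(u,v^m)$ and $V-B(u,v^m)$ contain only monomials of weight $>md$.
\item[(ii)] If $m=1$, the homogeneous parts $A_1,B_1$ of degree $d+1$ of $U,V$ satisfy $A_1B=AB_1$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $D\geq1$ be the least weight of a monomial of $U$ or $V$, and let $U_D,V_D$ be their parts of weight $D$. We claim: \emph{$U_D$ and $V_D$ have no common zero in $\C^2\setminus\{0\}$}.

Suppose $(\alpha,\beta)$ is such a zero. Choose $(\alpha',\beta')$ such that neither $(U_D,V_D)$ nor $q(u,v^m)$ vanishes at $(\alpha+\alpha',\beta+\beta')$, and substitute
\[
u=r^m(\alpha+s^2\alpha'),\qquad v=r(\beta+s^2\beta').
\]
Then $U,V$ become $r^Da,r^Db$, where $a,b\in\C[[r,s]]$ are non-units that are not both divisible by $r$. The ideal $(U,V)$ contains powers of $u$ and of $v$, and one of these becomes a unit times a power of $r$. Hence $a,b$ have no common factor. In particular they are not proportional, so $q(a,b)\neq0$.

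The polynomial $q(u,v^m)$ becomes $r^{4m}$ times a non-zero polynomial in $s^2$, which is a square in $\C[[r,s]]$. Thus $q(a,b)$ is a square. Its four factors $b\pm a$, $b\pm\sqrt{-1}\,a$ are pairwise coprime, so they are squares too. This contradicts Lemma \ref{lem:descent}, and the claim follows.

Evaluating at $(1,0)$ we see that $m$ divides $D$, say $D=md$. Hence $U_D=A(u,v^m)$ and $V_D=B(u,v^m)$ for coprime forms $A,B$ of degree $d$, and $q(A,B)\neq0$. Compare the parts of least weight in the equation. That of $W$ has weight $m(2d-2)$, so it equals $C(u,v^m)$ for a form $C$ of degree $2d-2$, and $q(A,B)=qC^2$.

(ii) Let $C_1$ be the part of degree $2d-1$ of $W$. The terms of degrees $4d$ and $4d+1$ in the equation are
\[
B^4-A^4=qC^2,\qquad 2(B^3B_1-A^3A_1)=qCC_1.
\]
It follows that $qC$ divides both $A^3(A_1B-AB_1)$ and $B^3(A_1B-AB_1)$, so it divides $A_1B-AB_1$. As $qC$ has degree $2d+2$, the form $A_1B-AB_1$ of degree $2d+1$ is zero, as required.
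\end{proof}

\section{The hypersurface and its pinned germs}\label{s3}

\subsection{Definition of the hypersurface}\label{hyp}
We write the points of $\R^n=\R^p\times\R\times\R^p\times\R^{p+9}$ as $\xi=(z,e,w,\gamma)$, where
\[
\gamma=(U,V,W,U',V',W',\theta_1,\theta_2,\eta_0,\ldots,\eta_p).
\]
Put $u:=w_1$, $v:=w_2$, $N:=U^2+V^2$ and $N':=U'^2+V'^2$. Consider the equations
\begin{align}
q(U,V)&=q(u,v)\,W^2,& q(U',V')&=q(u,v^2)\,W'^2,\label{E1}\\
N-N'&=v\,\theta_1,& N^2-N'&=u\,\theta_2,\label{E2}
\end{align}
together with
\begin{align}
eV-U&=(u-T_0v)\,\eta_0,\label{E3}\\
(ez_i-w_i)V-eU&=(u^2-T_i^2v^2)\,\eta_i\qquad(i=1,\ldots,p).\label{E4}
\end{align}
Equations \eqref{E1} select two Latt\`es pairs and \eqref{E2} fixes their scale. Equations \eqref{E3} and \eqref{E4} then determine the value of $e$, the value of $z$ and the first derivative of $z$.

Let $P(\xi)$ be the sum of the squares of the differences between the two sides of all these equations. Denote the Euclidean norm by $|\cdot|$ and define
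\[
Y:=\{(\xi,y)\in\R^{n+1}:\ y^3=P(\xi)^3\,|w|^{6k+2}\}.
\]
This is a real algebraic hypersurface, and it is the graph of the semialgebraic $\CC^k$ function
\[
g(\xi):=P(\xi)\,|w|^{2k+2/3}.
\]
The substitution $w\mapsto|w|^2w$ is a homeomorphism of $\R^n$ that transforms $g$ into a polynomial. This proves Theorem \ref{thm:main}(i). As $P$ vanishes when $\gamma=0$, the set $Y$ contains the linear space
\[
\Pi:=\{\gamma=0,\ y=0\}.
\]

\subsection{Formal solutions}
A \emph{formal solution} is a solution of \eqref{E1}--\eqref{E4} in which $w_1,\ldots,w_p$ are indeterminates and the remaining coordinates are elements of $\R[[w]]$.

\begin{lem}\label{lem:taylor}
Let $\varphi:(\R^p,0)\to Y$ be a $\CC^\infty$ germ whose $w$-component is the identity. Then the Taylor series of its $\xi$-component is a formal solution.
\end{lem}
\begin{proof}
The Taylor series $\hat y$ and $\hat P$ of $y\circ\varphi$ and $P\circ\varphi$ satisfy $\hat y^3=\hat P^3|w|^{6k+2}$. If $\hat P\neq0$, then $3\ord\hat y=3\ord\hat P+6k+2$, which is impossible. So $\hat P=0$. A sum of squares in $\R[[w]]$ vanishes only if each term does.
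\end{proof}

\begin{define}
A formal solution is \emph{pinned} if $e(0)\neq0$ and, after setting $w_3=\cdots=w_p=0$, both $(U,V)$ and $(U',V')$ are proper ideals of $\R[[u,v]]$ of finite colength. Its \emph{type} is the tuple $(A,B,A',B')$ formed by the two Latt\`es pairs that Lemma \ref{lem:leading} associates to these restrictions, with $m=1$ and $m=2$ respectively.
\end{define}

\begin{lem}\label{lem:type}
Consider a pinned formal solution of type $(A,B,A',B')$.
\begin{itemize}
\item[(i)] The two pairs have the same degree $d$. For each $d$ only finitely many types occur.
\item[(ii)] $e(0)=A(T_0,1)/B(T_0,1)$ and $z_i(0)=A(T_i,1)/B(T_i,1)$ for $i=1,\ldots,p$.
\item[(iii)] The linear part of $z$ is $w/e(0)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $d,d'$ be the degrees of the two pairs. The forms $\nu:=A^2+B^2$ and $\nu':=A'^2+B'^2$ are positive on $\R^2\setminus\{0\}$. Restrict the first equation in \eqref{E2} to the $u$-axis and the second one to the $v$-axis. The leading terms give
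\[
\nu(1,0)\,u^{2d}=\nu'(1,0)\,u^{2d'},\qquad \nu(0,1)^2\,v^{4d}=\nu'(0,1)\,v^{4d'}.
\]
Thus $d=d'$. Multiplying the two pairs by non-zero real numbers $\mu,\mu'$ preserves these identities only if $\mu^2=\mu'^2=\mu^4$, that is, only if $\mu,\mu'\in\{\pm1\}$. Now apply Lemma \ref{lem:finite}.

(ii) and (iii). On the line $(u,v)=(T_0\tau,\tau)$ of the $(u,v)$-plane, \eqref{E3} gives $e(0)B(T_0,1)=A(T_0,1)$. As $A,B$ are coprime, $B(T_0,1)\neq0$ and the first formula follows.

Put $\zeta_i:=z_i-w_i/e\in\R[[w]]$. By \eqref{E4} we have $\zeta_iV=U$ on the two lines $(u,v)=(\pm T_i\tau,\tau)$, which are distinct because $T_i\neq0$. On each of them
\[
U=A\tau^d+A_1\tau^{d+1}+\cdots,\qquad V=B\tau^d+B_1\tau^{d+1}+\cdots,
\]
where the forms are evaluated at $(\pm T_i,1)$. As before $B\neq0$ at these points, and $z_i(0)=\zeta_i(0)=A/B$. The coefficient of $\tau$ in $\zeta_i$ is $(A_1B-AB_1)/B^2$, which is zero by Lemma \ref{lem:leading}(ii). Hence the linear part of $\zeta_i$ vanishes on the $(u,v)$-plane.

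The same argument applies to each plane $(w_3,\ldots,w_p)=\ell(u,v)$ with $\ell$ a small linear map, because the restriction of $(U,V)$ to it is still a proper ideal of finite colength. These planes span $\R^p$. So $\zeta_i$ has no linear part, which is (iii).
\end{proof}

\begin{lem}\label{lem:family}
Consider a family of formal solutions whose coefficients depend continuously on a point $s$ of a topological space. For each type $\lambda$, the set of those $s$ for which the solution is pinned of type $\lambda$ is open and closed.
\end{lem}
\begin{proof}
Suppose the solution is pinned of type $\lambda$ and degree $d$ at $s_0$. The constant terms in \eqref{E2} give $N(0)=N'(0)=N(0)^2$ for all $s$. By continuity $N(0)=N'(0)=0$ near $s_0$, so the two ideals remain proper. The conditions of finite colength and $e(0)\neq0$ are open. Hence the solutions near $s_0$ are pinned, of degree $\leq d$.

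Let $d'<d$. If a solution has degree $d'$, the part of degree $d'$ of the restriction of $(U,V)$ belongs to a finite set that does not contain $0$, by Lemma \ref{lem:type}(i). That part vanishes at $s_0$, so degree $d'$ does not occur near $s_0$. Thus the degree equals $d$ near $s_0$. The type is then a continuous function with values in a finite set, so it is locally constant. This proves openness.

A limit of solutions of type $\lambda$ has the same initial terms, for the corresponding weights, and by Lemma \ref{lem:type}(ii) it has the same non-zero value $e(0)$. In each of the two pairs the initial terms have no common zero in $\C^2\setminus\{0\}$. They therefore generate all weighted homogeneous polynomials of large weight, so both ideals have finite colength. The limit is pinned of type $\lambda$, as required.
\end{proof}

\subsection{Persistence of pinned germs}
We say that a $\CC^\infty$ germ $\varphi$ from a $p$-manifold to $Y$ is \emph{pinned} if $w\circ\varphi$ is a local coordinate system that vanishes at the base point, and the Taylor series of $\varphi$ in these coordinates is a pinned formal solution. The next result is the key to the proof of Theorem \ref{thm:main}.

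\begin{prop}\label{prop:key}
Let $\Gamma$ be a manifold, possibly with boundary, let $\Delta\subset\R^p$ be an open ball centered at $0$ and let $a\in\R^p$. Let $F:\Gamma\times\Delta\to Y$ be a $\CC^\infty$ map such that $z(F(s,x))=a+x$. Then the set of those $s\in\Gamma$ for which the germ of $F(s,\cdot)$ at $0$ is pinned is a union of connected components of $\Gamma$.
\end{prop}
\begin{proof}
Let $\Gamma_\lambda$ be the set of those $s$ for which the germ is pinned of type $\lambda$. It is enough to show that each $\Gamma_\lambda$ is open and closed.

Let $s_0\in\Gamma$ be any point such that $x\mapsto w(F(s_0,x))$ is a local coordinate system that vanishes at $0$. The inverse function theorem with parameters provides local inverses $x=x(s,w)$ for $s$ near $s_0$, with $x(s_0,0)=0$. By Lemma \ref{lem:taylor} the Taylor series at $w=0$ of the maps $w\mapsto F(s,x(s,w))$ form a continuous family $\hat\xi_s$ of formal solutions.

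Suppose $s_0\in\Gamma_\lambda$. By Lemma \ref{lem:family}, $\hat\xi_s$ is pinned of type $\lambda$ for $s$ near $s_0$. By Lemma \ref{lem:type}(ii) the constant term $a+x(s,0)$ of its $z$-component does not depend on $s$. Thus $x(s,0)=0$ and $s\in\Gamma_\lambda$. So $\Gamma_\lambda$ is open.

Suppose next that $s_0$ is in the closure of $\Gamma_\lambda$. For $s\in\Gamma_\lambda$, Lemma \ref{lem:type} shows that $x\mapsto w(F(s,x))$ vanishes at $0$ and has differential $e_\lambda\cdot\id$ there, where $e_\lambda\neq0$ depends only on $\lambda$. By continuity the same holds at $s_0$. Hence the family $\hat\xi_s$ is defined near $s_0$, and $x(s,0)=0$ for the nearby points $s$ of $\Gamma_\lambda$. Lemma \ref{lem:family} gives $s_0\in\Gamma_\lambda$, as required.
\end{proof}

We will apply this result as follows. Let $F:Q\to Y$ be a $\CC^\infty$ map on a manifold with boundary. Let $a$ be a regular value of $z\circ F$ and of its restriction to $\partial Q$, and suppose that $\Gamma:=(z\circ F)^{-1}(a)$ is compact. Then $\Gamma$ has a tubular neighborhood $\Gamma\times\Delta$ on which $z\circ F=a+x$ and which meets $\partial Q$ in $\partial\Gamma\times\Delta$. Fix one. By Proposition \ref{prop:key} the points with a pinned germ form a compact submanifold $\Gamma^*\subset\Gamma$ of codimension $p$ in $Q$. It is framed by $z\circ F$, and its boundary is $\Gamma^*\cap\partial Q$. We call $\Gamma^*$ the \emph{pinned part} of $\Gamma$.

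\section{Proofs of Theorem \ref{thm:main} and its corollaries}\label{s4}

We first produce pinned germs, and then cut them off to obtain small perturbations of the zero section
\[
\sigma_0:\R^p\to\Pi\subset Y,\quad z\mapsto(z,0).
\]

\subsection{Polynomial solutions}
Let $\|\cdot\|$ denote the maximum norm. For $j\geq1$ put
\[
d_j:=4^j,\qquad e_j:=L^j(T_0)\neq0,\qquad a^j:=(L^j(T_1),\ldots,L^j(T_p)).
\]

\begin{lem}\label{lem:poly}
There are constants $c,R>0$ and polynomial maps $\gamma_j:\R^2\to\R^{p+9}$ such that, for each $j\geq1$:
\begin{itemize}
\item[(i)] $w\mapsto(a^j+w/e_j,\,e_j,\,w,\,\gamma_j(u,v))$ is a pinned formal solution. In particular $P$ vanishes on its image.
\item[(ii)] $\|\gamma_j(\omega)\|\leq c\,(\|\omega\|/R)^{d_j-2}$ for all $\omega\in\C^2$ with $\|\omega\|\leq R$.
\end{itemize}
\end{lem}
\begin{proof}
Write $d:=d_j$ and $(A,B):=\Phi^j/|\Phi^j(0,1)|$. By \eqref{eq:dup} this is a Latt\`es pair of degree $d$, say $q(A,B)=qC^2$. The form $\nu:=A^2+B^2$ satisfies $\nu(0,1)=1$. Define the components of $\gamma_j$ by
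\begin{gather*}
(U,V,W):=(A,B,C)(u,v),\qquad (U',V',W'):=(A,B,C)(u,v^2),\\
\theta_1:=\frac{\nu(u,v)-\nu(u,v^2)}{v},\qquad \theta_2:=\frac{\nu(u,v)^2-\nu(u,v^2)}{u},\\
\eta_0:=\frac{e_jB-A}{u-T_0v},\qquad \eta_i:=\frac{e_j(a^j_iB-A)}{u^2-T_i^2v^2}\quad(i=1,\ldots,p).
\end{gather*}
All these quotients are polynomials. For $\theta_1$ this is clear, and for $\theta_2$ it follows from $\nu(0,v)=v^{2d}$. For the $\eta_i$ it holds because $A(T,1)/B(T,1)=L^j(T)$ is an even function. Equations \eqref{E1}--\eqref{E4} are satisfied by construction. The solution is pinned because $A,B$ are coprime and $e_j\neq0$.

As $\|\Phi(\omega)\|\leq4\|\omega\|^4$, we have $\|\Phi^j(\omega)\|\leq(2\|\omega\|)^d$. The vector $\Phi^j(0,1)$ is non-zero with integer entries, so its norm is at least $1$. Hence $|A|,|B|\leq1$ on the complex bidisc of radius $\frac12$. It follows that $qC^2$ and the numerators above are bounded on this bidisc independently of $j$. By the maximum principle, division of a holomorphic function by a fixed linear form that divides it preserves such a bound, up to a constant factor, on a smaller bidisc. Thus $\|\gamma_j\|\leq c$ on a bidisc of radius $R$, with $c,R$ independent of $j$. As $\gamma_j$ vanishes at the origin to order $\geq d-2$, Schwarz's lemma gives (ii).
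\end{proof}

\subsection{Small pinned sections}
A pinned section can be removed in two ways. The first one is small but only finitely differentiable. The second one is $\CC^\infty$ but creates a critical point of $z$.

\begin{lem}\label{lem:bubble}
Let $D\subset(-1,1)^p$ be a closed ball and let $m\in\N^*$. There exist an interior point $a$ of $D$ and two homotopies $b^t,\tilde b^t:\R^p\to\R^{n+1}$, $t\in[0,1]$, that vanish outside $D$ and satisfy:
\begin{itemize}
\item[(i)] $\sigma_0+b^t$ and $\sigma_0+\tilde b^t$ take values in $Y$, and they take values in $\Pi$ for $t=0$.
\item[(ii)] $b^1=\tilde b^1$, this map has zero $z$-component, and the germ of $\sigma_0+b^1$ at $a$ is pinned.
\item[(iii)] As maps on $\R^p\times[0,1]$, $b$ is $\CC^m$ with $\CC^m$ norm $\leq2^{-m}$, and $\tilde b$ is $\CC^\infty$.
\end{itemize}
\end{lem}
\begin{proof}
Let $3\rho$ be the radius of $D$. Choose $\CC^\infty$ functions $\chi,\psi:\R^p\to[0,1]$ such that:
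\begin{itemize}
\item $\chi=1$ on $\{|x|\leq\rho/2\}$ and $\chi$ is supported in $\{|x|<\rho\}$,
\item $\psi=1$ on $\{|x|\leq\rho\}$ and $\psi$ is supported in $\{|x|<2\rho\}$.
\end{itemize}
By Lemma \ref{lem:orbit} we can choose $j$ such that $a:=a^j$ is at distance $<\rho$ from the center of $D$, $d:=d_j\geq m+3$, and $\epsilon:=e_j$ is as close to $0$ as we wish. We assume $2|\epsilon|\leq R$. Write the points of the source as $a+x$ and put $\bar\gamma(x):=\gamma_j(\epsilon x_1,\epsilon x_2)$. In what follows, $c'$ denotes constants that may depend on $p,k,m,\chi,\psi$, but not on $j$ or $t$.

\smallskip
\noindent{\sc Step I.} \emph{The first homotopy.} For $0<t\leq1$ define
\[
\xi^t(x):=\big(a+x,\ \psi(x)\epsilon,\ \psi(x)\epsilon x,\ \chi(x/t)\bar\gamma(x)\big),\qquad \sigma_0+b^t:=(\xi^t,g\circ\xi^t).
\]
For $t=0$ use the same formulas with $\gamma$-component equal to $0$. Then (i) holds for $b$. By Lemma \ref{lem:poly}(i), $P\circ\xi^t$ vanishes for $|x|\leq\rho t/2$. It also vanishes for $|x|\geq\rho t$, where the $\gamma$-component is $0$. On the region between these radii we have $w=\epsilon x\neq0$. Hence $b$ is $\CC^\infty$ for $t>0$. The germ of $\sigma_0+b^1$ at $a$ is the pinned solution of Lemma \ref{lem:poly}.

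By Lemma \ref{lem:poly}(ii), $\|\bar\gamma(x)\|\leq c'\epsilon^2t^{d-2}$ for complex $x$ with $\|x\|\leq2t$. Cauchy's estimates show that the derivatives of $\bar\gamma$ of order $l\leq m$ are bounded by $c'\epsilon^2t^{d-2-l}$ on $\{|x|\leq\rho t\}$. The derivatives of order $l$ of $\chi(x/t)$ with respect to $(x,t)$ are bounded by $c't^{-l}$. Therefore:
\begin{equation}\label{eq:est}
\text{\em the derivatives of order $l\leq m$ of $\chi(x/t)\bar\gamma(x)$ are bounded by $c'\epsilon^2t^{d-2-l}$.}
\end{equation}
Each monomial of $P$ contains a coordinate of $\gamma$, so $P\circ\xi^t$ satisfies the same estimate. On the support of $P\circ\xi^t$ we have $\rho t/2\leq|x|\leq\rho t$, and there the derivatives of order $l$ of $|\epsilon x|^{2k+2/3}$ are bounded by $c't^{-l}$. Thus $g\circ\xi^t$ satisfies the estimate in \eqref{eq:est} too.

As $d-2-m\geq1$, all these derivatives tend uniformly to $0$ with $t$. The remaining components of $b$ do not depend on $t$. Consequently $b$ is $\CC^m$ up to $t=0$, with $\CC^m$ norm $\leq c'|\epsilon|$. We choose $j$ such that $c'|\epsilon|\leq2^{-m}$.

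\smallskip
\noindent{\sc Step II.} \emph{The second homotopy.} Put $\phi^t(x):=(1-\psi(x)+t^3\psi(x))\,x$ and define
\[
\tilde\xi^t(x):=\big(a+\phi^t(x),\ \psi(x)\epsilon,\ \psi(x)\epsilon\phi^t(x),\ \chi(x)\bar\gamma(t^3x)\big),\qquad \sigma_0+\tilde b^t:=(\tilde\xi^t,g\circ\tilde\xi^t).
\]
The map $\tilde\xi$ is $\CC^\infty$ in $(x,t)$. It equals $\xi^1$ for $t=1$, and its $\gamma$-component is $0$ for $t=0$. For $|x|\leq\rho$ we have $\phi^t(x)=t^3x$, so by Lemma \ref{lem:poly}(i) the function $P\circ\tilde\xi^t$ vanishes for $|x|\leq\rho/2$. It also vanishes outside the support of $\chi$. For $0<|x|<\rho$ we have
\[
g(\tilde\xi^t(x))=P(\tilde\xi^t(x))\,t^{6k+2}\,|\epsilon x|^{2k+2/3}.
\]
Hence $\tilde b$ is $\CC^\infty$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assertion (i) was proved in \S\ref{hyp}. We prove (ii) and (iii) in four steps.

\smallskip
\noindent{\sc Step I.} \emph{Initial preparation.} Let $\Omega\subset\R^p$ be the open ball of center $0$ and radius $\frac12$. Fix a compact nowhere dense set $K\subset\Omega$ of positive Lebesgue measure. We choose a partition of $\N^*$ into consecutive finite blocks $I_1,I_2,\ldots$ and pairwise disjoint closed balls $D_i\subset\Omega\setminus K$, for $i\in\N^*$, such that:
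\begin{equation}\label{eq:dense}
\text{\em each ball of radius $1/l$ centered on $K$ contains some $D_i$ with $i\in I_l$.}
\end{equation}
This is done by induction on $l$. Cover $K$ by finitely many open balls of radius $1/(2l)$ centered on $K$. The balls $D_i$ already chosen are at positive distance from $K$, and $K$ is nowhere dense. So there is room for a new ball $D_i$ inside each member of the covering.

Apply Lemma \ref{lem:bubble} to $D_i$ with $m=i$, and call the resulting data $a_i$, $b_i^t$ and $\tilde b_i^t$.

\smallskip
\noindent{\sc Step II.} \emph{Construction of the maps.} For $S\subset\N^*$ put $I_S:=\bigcup_{l\in S}I_l$ and
\[
\sigma_S:=\sigma_0+\sum_{i\in I_S}b_i^1.
\]
Each $b_i^1$ is $\CC^\infty$ with $\CC^i$ norm $\leq2^{-i}$, so $\sigma_S$ is $\CC^\infty$. At each point at most one term of the sum is non-zero, so $\sigma_S$ takes values in $Y$. In addition, $z\circ\sigma_S=\id$ and $\sigma_S=\sigma_0$ outside $\Omega$. If $i\in I_S$, the germ of $\sigma_S$ at $a_i$ is pinned. If $i\notin I_S$, it equals the germ of $\sigma_0$, which is not pinned.

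Let $\pi:\sph^p\to\R^p$ be the projection that forgets the last coordinate. Define $f_S:=\sigma_S\circ\pi$ on the upper hemisphere and $f_S:=\sigma_0\circ\pi$ on the lower one. The two formulas agree near the equator, so $f_S:\sph^p\to Y$ is $\CC^\infty$. It satisfies $z\circ f_S=\pi$.

\smallskip
\noindent{\sc Step III.} \emph{Homotopies of finite class.} Fix $r\in\N^*$ and put
\[
\sigma_S^t:=\sigma_0+\sum_{i\in I_S,\ i<r}\tilde b_i^t+\sum_{i\in I_S,\ i\geq r}b_i^t.
\]
The first sum is finite and $\CC^\infty$, and the second one converges in the $\CC^r$ norm. Thus $\sigma_S^t$ is a $\CC^r$ homotopy with values in $Y$, equal to $\sigma_0$ outside $\Omega$. Using it on the upper hemisphere, we obtain a $\CC^r$ homotopy between $f_S$ and a map into the linear space $\Pi$. The latter map is contracted to $0$ linearly. The map $f_\varnothing$ already takes values in $\Pi$. This proves (ii).

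\smallskip
\noindent{\sc Step IV.} \emph{There is no $\CC^\infty$ homotopy.} We may assume that $S\setminus S'$ is infinite. Suppose $F:M\times[0,1]\to Y$ is a $\CC^\infty$ homotopy from $f_S\circ h$ to $f_{S'}\circ h$, stationary near its ends. Let $\Sigma\subset\R^p$ be the set of critical values of $z\circ F$ and of its restriction to the boundary. It is compact, and by Sard's theorem it has measure zero. Hence some ball centered at a point of $K$ misses $\Sigma$. By \eqref{eq:dense} there are $l\in S\setminus S'$ and $i\in I_l$ such that $a:=a_i\notin\Sigma$.

Let $\Gamma^*$ be the pinned part of $(z\circ F)^{-1}(a)$. Let $a^+$ be the point of the upper hemisphere over $a$, which is a regular value of $h$. We compute the boundary of $\Gamma^*$. At a boundary point $s$ of the fiber, the slice $x\mapsto F(s,x)$ equals, near $x=0$:
\begin{itemize}
\item $x\mapsto\sigma_S(a+x)$, if $s\in h^{-1}(a^+)\times\{0\}$,
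\item $x\mapsto\sigma_0(a+x)$, in all other cases, because $i\notin I_{S'}$.
\end{itemize}
Therefore $\partial\Gamma^*=h^{-1}(a^+)\times\{0\}$. The framing of this boundary is induced by $\pi\circ h$, and $\pi$ is a local diffeomorphism at $a^+$. So $\Gamma^*$ is a framed cobordism in $M\times[0,1]$ from a regular fiber of $h$, with its natural framing, to the empty set. By Pontryagin's theorem \cite[\S7]{mi}, $h$ is null-homotopic. This contradiction proves (iii). \qed

\subsection{Proof of Corollary \ref{cor:rel}}
Take $f:=f_{\N^*}$. Let $H:\sph^p\times[0,1]\to Y$ be a $\CC^r$ homotopy from a constant map to $f$, stationary near its ends. Then $x\mapsto H(x/|x|,|x|)$ defines an extension as in (i).

If $\bar f$ were a $\CC^\infty$ extension, $(x,t)\mapsto\bar f(tx)$ would be a $\CC^\infty$ homotopy between a constant map and $f$. Any two points of $Y$ are joined by a polynomial path, by Theorem \ref{thm:main}(i). So $f$ would be $\CC^\infty$ homotopic to $f_\varnothing$, contrary to Theorem \ref{thm:main}(iii) with $h=\id$. \qed

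\subsection{Proof of Corollary \ref{cor:hom}}
Call a subset of $\R^p$ \emph{negligible} if it is contained in a compact set of measure zero. Let $\varphi$ be a $\CC^\infty$ singular $p$-simplex of $Y$. Each point $a$ outside a negligible set is a regular value of $z\circ\varphi$ and is not in the image of the boundary. For such $a$, let $\kappa_\varphi(a)$ be the number of points of $(z\circ\varphi)^{-1}(a)$ at which the germ of $\varphi$ is pinned, each counted with the sign of the Jacobian of $z\circ\varphi$. Extend $\kappa$ linearly to $p$-chains.

Let $F$ be a $\CC^\infty$ singular $(p+1)$-simplex. Each point $a$ outside a negligible set is a regular value of $z\circ F$ and of its restrictions to the $p$-faces, and is not in the image of the faces of lower dimension. The pinned part of its fiber is then a compact oriented $1$-manifold, whose boundary points are those counted by $\kappa_{\partial F}(a)$. Thus $\kappa_{\partial F}(a)=0$. It follows that $\kappa$ vanishes outside a negligible set on every boundary.

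Choose a fundamental cycle of $\sph^p$ from a smooth triangulation, and let $c_S$ be its image under $f_S$. For a suitable orientation and all $a_i$ outside a negligible set, $\kappa_{c_S}(a_i)$ equals $1$ if $i\in I_S$ and $0$ otherwise.

Take a family of continuum many infinite subsets of $\N^*$ with pairwise finite intersections. Let $c:=\sum_Sn_Sc_S$ be a finite integer combination of the corresponding cycles, with $n_{S_0}\neq0$. For all large $l\in S_0$ and all $i\in I_l$ with $a_i$ outside a negligible set, we have $\kappa_c(a_i)=n_{S_0}$. By \eqref{eq:dense}, the points $a_i$ with $i\in I_l$ and $l\in S_0$ large accumulate at every point of $K$, so they do not form a negligible set. Hence $c$ is not a boundary. The classes of the cycles $c_S$ in this family are therefore linearly independent, as required. \qed

\begin{remarks}
(i) The target can be made compact. For large $\varrho$ consider
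\[
Y':=\{(\xi,\tau,y)\in\R^{n+2}:\ |\xi|^2+\tau^2=\varrho^2,\ (\xi,y)\in Y\}.
\]
It is a compact real algebraic set and a $\CC^k$ submanifold that is $\CC^k$ diffeomorphic to $\sph^n$. The maps and homotopies constructed above have uniformly bounded $\xi$-components, so they lift to $Y'$ by setting $\tau:=\sqrt{\varrho^2-|\xi|^2}$. As $Y'$ projects to $Y$, assertions (ii) and (iii) of Theorem \ref{thm:main} hold for the lifted maps.

(ii) The maps $f_{\{l,l+1,\ldots\}}$ converge to $f_\varnothing$ in the $\CC^\infty$ topology as $l\to\infty$, and none of them is $\CC^\infty$ homotopic to it. Thus closeness in the $\CC^\infty$ topology does not force two maps from a sphere into a real algebraic set to be smoothly homotopic. \fin
\end{remarks}

\end{document}
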